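\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathrsfs}

\theoremstyle{plain}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FI}{\mathsf{FI}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tor}{\mathscr{I}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\title{A short proof of homological stability for the Johnson quotients of mapping class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zeman's theorem that the quotients of the mapping class groups \(\Gamma_{g,1}\) by a fixed term of the Johnson filtration are homologically stable for all symplectic coefficient systems of finite degree. The reduction to the symplectic groups is elementary and uses no results about \(\FI\)-modules. The method also shows that the stable range is linear, with an explicit slope.
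\end{abstract}

\section{Introduction and statement of results}

Write \(\Gamma_{g,1}\) for the mapping class group, relative to the boundary, of a compact oriented surface \(S_{g,1}\) of genus \(g\) with one boundary circle. Adding a handle gives a homomorphism \(\Gamma_{g,1}\to\Gamma_{g+1,1}\), and Harer \cite{har} proved that in each homological degree it induces an isomorphism once \(g\) is large.

Let \(\pi_g\) be the fundamental group of \(S_{g,1}\), based on the boundary, and let \(\pi_g=\gamma_1(\pi_g)\supseteq\gamma_2(\pi_g)\supseteq\cdots\) be its lower central series. The \emph{Johnson subgroup} \(\tor_{g,1}(k)\) consists of the mapping classes acting trivially on \(\pi_g/\gamma_{k+1}(\pi_g)\). We are concerned with the groups
\[\Gamma_{g,1}(k)\coloneqq\Gamma_{g,1}/\tor_{g,1}(k),\qquad k\geqslant1.\]
Each of them surjects onto \(\Gamma_{g,1}(1)=\Sp(2g,\Z)\), so representations of the symplectic groups can serve as coefficients. The appropriate sequences of representations are the \(\SI\)-modules of finite degree (Definition~\ref{def:degree}), which include all constant coefficients. Our aim is a simple proof of the following theorem.

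\begin{lthm}[Zeman {\cite[Theorem A]{zem}}]\label{thm:main}
Fix \(k\geqslant1\) and an \(\SI\)-module \(M\) of finite degree. For each \(i\), the stabilisation map
\begin{equation}\label{eq:stab}
H_i(\Gamma_{g,1}(k);M_g)\longrightarrow H_i(\Gamma_{g+1,1}(k);M_{g+1})
\end{equation}
is an isomorphism for all sufficiently large \(g\).
\end{lthm}

These coefficients are exactly the `good modules' of \cite{zem}. In particular, the groups \(M_g\) may have torsion and need not be finitely generated.

Like Zeman, we start from the known case \(k=1\) and climb the tower of quotients with the Lyndon--Hochschild--Serre spectral sequence, a strategy due to Szymik \cite{szy}. The difficulty is to show that the coefficients on the second page have finite degree. They are
\[M_g\otimes\Lambda^qQ_g(k),\qquad\text{where}\quad Q_g(k)\coloneqq\tor_{g,1}(k-1)/\tor_{g,1}(k).\]
Zeman makes the \(Q_g(k)\) into an \(\SI\)-module using a lemma of Church and Putman \cite{cp} on subsurfaces. He restricts it to the category \(\FI\) of finite sets and injections, compares it with an \(\FI\)-module built from automorphisms of free nilpotent groups, and applies the noetherian theorem of Church, Ellenberg, Farb and Nagpal \cite{cefn}. To handle the tensor product, he proves that an \(\FI\)-module has finite degree exactly when it is presented in finite degrees, drawing on \cite{ce} and \cite[Proposition~4.18]{rww}, and he decomposes tensor products of free \(\FI\)-modules.

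We use none of these steps. Our observation is that one can stay inside tensor powers of the standard symplectic representation \(V\). The Johnson homomorphism and antisymmetrisation embed \(\Lambda^qQ(k)\) in such a power. A short induction shows that \emph{every} submodule of a tensor power has finite degree and that its iterated differences are eventually free abelian (Theorem~\ref{thm:sub}). Because of this freeness, tensoring with an arbitrary \(M\) of finite degree requires only the product rule for differences, and no presentation of any module is needed.

The induction in Theorem~\ref{thm:sub} first saturates a submodule and then takes its difference. This device is adapted from the proofs of noetherianity by Li \cite[Section~2]{li} and by Gan and Li \cite{gl}; saturation also plays a central role in \cite{ce}. Related finiteness theorems were obtained by Djament \cite{dja} for polynomial functors and by Patzt \cite{pat} for rational symplectic representations. Lemmas~\ref{l:ext}--\ref{l:gen} are variants of familiar facts about polynomial functors and \(\FI\)-modules; compare \cite{dv} and \cite[Lemma~1.5]{li}. We prove all of them. Apart from textbook material, the only result we quote is twisted stability for \(\Sp(2g,\Z)\), which is also an input in \cite{zem}.

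No stable range is given in \cite{zem}. With one more lemma, our argument gives the following.

\begin{lthm}\label{thm:range}
For \(k\) and \(M\) as in Theorem~\ref{thm:main}, there is a constant \(C\), independent of \(i\), such that \eqref{eq:stab} is an isomorphism whenever \(g\geqslant2(k+1)i+C\).
\end{lthm}

The proof does not give an explicit value of \(C\).

\paragraph{Outline of paper}
Section~\ref{s:modules} contains the algebra, ending with Theorem~\ref{thm:sub}. In Section~\ref{s:mcg} we embed \(Q(k)\) in a tensor power of \(V\). Theorem~\ref{thm:main} is proved in Section~\ref{ss:proof}. Section~\ref{ss:range}, on which nothing else depends, proves Theorem~\ref{thm:range}.

\subsection{Notation}
Tensor and exterior products are taken over \(\Z\). A statement depending on \(g\) holds \emph{eventually} if it holds for all sufficiently large \(g\).

\section{Modules of finite degree}\label{s:modules}

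\subsection{The category \(\SI\)}
Let \(V_g=\Z^{2g}\) with its standard symplectic form, and identify \(V_g\oplus V_h\) with \(V_{g+h}\) by concatenating symplectic bases. The category \(\SI\) has the \(V_g\), \(g\geqslant0\), as its objects, and the linear maps preserving the forms as its arrows. The image of an arrow is unimodular, so it has a unimodular orthogonal complement, and this complement has a symplectic basis. Therefore
\begin{equation}\label{eq:trans}
\Sp(2h,\Z)\text{ acts transitively on the arrows }V_g\to V_h\qquad(g\leqslant h).
\end{equation}

An \emph{\(\SI\)-module}, or simply a \emph{module}, is a functor \(F\) from \(\SI\) to abelian groups. We put \(F_g=F(V_g)\) and \(f_*=F(f)\). Submodules, quotients, tensor products and exterior powers are formed objectwise. The tautological module, with values \(V_g\), is denoted by \(V\). Each \(F_g\) is a representation of \(\Sp(2g,\Z)\). The map on coefficients in \eqref{eq:stab} is induced by the inclusion \(V_g\to V_g\oplus V_1\).

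\subsection{The degree of an \(\SI\)-module}
The \emph{suspension} of \(F\) is the module \(\Sigma F=F(V_1\oplus-)\). The inclusions \(V_g\to V_1\oplus V_g\) give a morphism \(\rho:F\to\Sigma F\), natural in \(F\). Its cokernel \(\Delta F\) is the \emph{difference} of \(F\). Thus \((\Delta F)_g=F_{g+1}/\rho F_g\).

\begin{defn}\label{def:degree}
A module has \emph{degree \(\leqslant-1\)} if it is eventually zero. For \(d\geqslant0\), a module \(F\) has \emph{degree \(\leqslant d\)} if \(\rho:F\to\Sigma F\) is eventually injective and \(\Delta F\) has degree \(\leqslant d-1\). It has \emph{finite degree} if it has degree \(\leqslant d\) for some \(d\).

We call \(F\) \emph{flat of degree \(\leqslant d\)} if it has degree \(\leqslant d\) and the values of \(\Delta^jF\) are eventually free abelian for \(0\leqslant j\leqslant d\).
\end{defn}

Both properties persist when \(d\) is increased. If a morphism is eventually an isomorphism, then its source has either property if and only if its target does.

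For given \(d\), each property consists of finitely many eventual conditions. If they all hold for \(g\geqslant n\), we say that \(F\) has the property \emph{from \(n\)}. The value of \(n\) matters only for Theorem~\ref{thm:range}.

\begin{lemma}\label{l:ext}
Let \(0\to A\to B\to C\to0\) be an eventually exact sequence of modules. If \(A\) and \(C\) have degree \(\leqslant d\), then so does \(B\). If both are flat of degree \(\leqslant d\), then so is \(B\).
\end{lemma}
\begin{proof}
This is clear for \(d=-1\). For \(d\geqslant0\), the snake lemma shows that \(B\to\Sigma B\) is eventually injective and that \(0\to\Delta A\to\Delta B\to\Delta C\to0\) is eventually exact. Now use induction on \(d\), noting in the flat case that \(B_g\cong A_g\oplus C_g\) is eventually free.
\end{proof}

Applied to \(0\to F\to\Sigma F\to\Delta F\to0\), the lemma shows that \(\Sigma F\) inherits either property from \(F\).

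\begin{lemma}[Product rule]\label{l:product}
Let \(d,e\geqslant0\). If \(M\) has degree \(\leqslant e\) and \(F\) is flat of degree \(\leqslant d\), then \(M\otimes F\) has degree \(\leqslant d+e\). If \(M\) is also flat, then so is \(M\otimes F\).
\end{lemma}
\begin{proof}
The morphism \(\rho\) for \(M\otimes F\) is the composite
\[M\otimes F\xrightarrow{\rho\otimes\id}\Sigma M\otimes F\xrightarrow{\id\otimes\rho}\Sigma M\otimes\Sigma F.\]
For large \(g\), the first map is injective because \(F_g\) is free. So is the second, because \(F_g\to F_{g+1}\) is injective with free cokernel and hence splits. The composite is therefore eventually injective, and the three cokernels form an eventually exact sequence
\[0\to\Delta M\otimes F\to\Delta(M\otimes F)\to\Sigma M\otimes\Delta F\to0.\]
The left term is eventually zero if \(e=0\), and the right term is eventually zero if \(d=0\). Otherwise induction on \(d+e\) applies to them. Thus both have degree \(\leqslant d+e-1\), and both are flat if \(M\) is. Lemma~\ref{l:ext} finishes the proof.
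\end{proof}

\begin{lemma}\label{l:gen}
If \(F\) has finite degree, there is an \(m\) such that, for every \(g\geqslant m\), the group \(F_g\) is spanned by the images of \(F_m\) under the arrows \(V_m\to V_g\).
\end{lemma}
\begin{proof}
It suffices to show that \(F_{g+1}\) is eventually spanned by images of \(F_g\). We use induction on the degree, the case of degree \(\leqslant-1\) being trivial. By the claim for \(\Delta F\), the group \((\Delta F)_g=F_{g+1}/\rho F_g\) is eventually spanned by images of \((\Delta F)_{g-1}\), which is a quotient of \(F_g\). This says that \(F_{g+1}\) is spanned by \(\rho F_g\) and the subgroups \((\id_{V_1}\oplus f)_*F_g\) for \(f:V_{g-1}\to V_g\).
\end{proof}

\subsection{Submodules of tensor powers}
A \emph{tensor module of order \(\leqslant d\)} is a finite direct sum of modules \(V^{\otimes j}\) with \(0\leqslant j\leqslant d\); for \(d=-1\) it is zero. We have \(\Sigma V=\Z^2\oplus V\), where \(\Z^2\) is a constant module and \(\rho\) is the inclusion of the second summand. Expanding \((\Z^2\oplus V)^{\otimes j}\) shows that \(\Delta\) takes tensor modules of order \(\leqslant d\) to tensor modules of order \(\leqslant d-1\).

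\begin{thm}\label{thm:sub}
Every submodule \(F\) of a tensor module \(T\) of order \(\leqslant d\) is flat of degree \(\leqslant d\).
\end{thm}
\begin{proof}
We use induction on \(d\), starting from the trivial case \(d=-1\). Let \(\rho^n:T\to\Sigma^nT\) be the iterate of \(\rho\), induced by the inclusions \(V_g\to V_n\oplus V_g\). Define the \emph{saturation} of \(F\) by
\[\overline F_g=\{x\in T_g\mid\rho^nx\in F_{g+n}\text{ for some }n\geqslant0\}.\]
This is the increasing union of the submodules \((\rho^n)^{-1}(\Sigma^nF)\), so it is a submodule of \(T\) containing \(F\).

If \(x\in T_g\) and \(\rho x\in\overline F_{g+1}\), then \(x\in\overline F_g\). Hence \(\Delta\overline F\to\Delta T\) is injective, and by induction \(\Delta\overline F\) is flat of degree \(\leqslant d-1\). As a submodule of \(T\), the module \(\overline F\) has free abelian values and injective \(\rho\). So \(\overline F\) is flat of degree \(\leqslant d\).

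It remains to show that \(F\) and \(\overline F\) eventually agree. Take \(m\) as in Lemma~\ref{l:gen} for \(\overline F\). The abelian group \(\overline F_m\subseteq T_m\) is finitely generated, so \(\rho^n\overline F_m\subseteq F_{m+n}\) for all large \(n\). For such \(n\), \emph{every} arrow \(V_m\to V_{m+n}\) carries \(\overline F_m\) into \(F_{m+n}\), by \eqref{eq:trans} and because \(F_{m+n}\) is invariant under the symplectic group. These images span \(\overline F_{m+n}\), so \(\overline F_{m+n}=F_{m+n}\).
\end{proof}

\section{Quotients of mapping class groups}\label{s:mcg}

\paragraph{Mapping class groups}
The group \(\pi_g\) is free on standard generators \(x_1,y_1,\ldots,x_g,y_g\), whose homology classes form a symplectic basis. We use them to identify the abelianisation of \(\pi_g\) with \(V_g\). The resulting homomorphism \(\Gamma_{g,1}\to\Sp(2g,\Z)\) is onto \cite[Chapter~6]{fm}.

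The stabilisation \(s:\Gamma_{g,1}\to\Gamma_{g+1,1}\) extends an automorphism of \(\pi_g\) to \(\pi_{g+1}\) by fixing \(x_{g+1}\) and \(y_{g+1}\). It takes \(\tor_{g,1}(k)\) into \(\tor_{g+1,1}(k)\), since triviality of an automorphism of \(\pi_{g+1}/\gamma_{k+1}(\pi_{g+1})\) can be tested on generators.

\paragraph{Lower central series}
By the theorems of Magnus and Witt \cite[Part~I, Chapter~IV]{ser}, the quotient \(\gamma_k(\pi_g)/\gamma_{k+1}(\pi_g)\) is the degree \(k\) part of the free Lie ring on \(V_g\), and it embeds in \(V_g^{\otimes k}\) by expanding brackets. This embedding is natural for homomorphisms of free groups.

\paragraph{The Johnson homomorphism}
The next proposition records the classical properties of Johnson's homomorphism \cite{joh}. We include the verification.

\begin{prop}\label{p:johnson}
For \(k\geqslant2\) there are injective homomorphisms \(\tau:Q_g(k)\to V_g^{\otimes(k+1)}\) which commute with stabilisation and carry conjugation by \(\Gamma_{g,1}\) to the diagonal action of \(\Sp(2g,\Z)\). Their images form a submodule \(Q(k)\) of \(V^{\otimes(k+1)}\).
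\end{prop}
\begin{proof}
Abbreviate \(\gamma_j(\pi_g)\) to \(\gamma_j\). For \(\phi\in\tor_{g,1}(k-1)\) and \(x\in\pi_g\), let \(\tau(\phi)(x)\) be the class of \(\phi(x)x^{-1}\) in \(\gamma_k/\gamma_{k+1}\subseteq V_g^{\otimes k}\). This is additive in \(x\), because \(\gamma_k/\gamma_{k+1}\) is central in \(\pi_g/\gamma_{k+1}\). We obtain an element
\[\tau(\phi)\in\Hom(V_g,V_g^{\otimes k})\cong V_g^{\otimes(k+1)}.\]
Here \(v\otimes t\) corresponds to the map \(w\mapsto\langle v,w\rangle t\) defined by the symplectic form, so the identification is \(\Sp(2g,\Z)\)-equivariant.

For \(\phi,\psi\in\tor_{g,1}(k-1)\) we have
\[\phi\psi(x)\,x^{-1}=\bigl(\phi(\psi(x))\,\psi(x)^{-1}\bigr)\bigl(\psi(x)\,x^{-1}\bigr).\]
Since \(\psi\) acts trivially on \(V_g\), it follows that \(\tau\) is a homomorphism. Its kernel is \(\tor_{g,1}(k)\) by definition. For \(\alpha\in\Gamma_{g,1}\) and \(y=\alpha^{-1}(x)\), the identity \(\alpha\phi\alpha^{-1}(x)\,x^{-1}=\alpha(\phi(y)y^{-1})\) gives equivariance. The map \(\tau(s\phi)\) agrees with \(\tau(\phi)\) on \(V_g\) and vanishes on the orthogonal complement of \(V_g\) in \(V_{g+1}\). It is therefore represented by the same tensor, so \(\tau\) commutes with stabilisation.

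The images of \(\tau\) are thus preserved by the symplectic groups and by the inclusions \(V_g\to V_g\oplus V_1\). By \eqref{eq:trans}, these generate all the arrows of \(\SI\).
\end{proof}

\section{Homological stability for the groups \(\Gamma_{g,1}(k)\)}

\subsection{A general framework}
The induction starts from twisted stability for the symplectic groups. This goes back to Charney \cite{cha}, and we use the version of Randal-Williams and Wahl.

\begin{thm}[{\cite[Theorem H]{rww}}]\label{thm:sp}
There is an absolute constant \(c\) with the following property. If \(e,n\geqslant0\) and \(M\) has degree \(\leqslant e\) from \(n\), then
\[H_i(\Sp(2g,\Z);M_g)\to H_i(\Sp(2g+2,\Z);M_{g+1})\]
is an isomorphism for \(g\geqslant2i+2e+n+c\).
\end{thm}

In the terminology of \cite{rww}, take \((R,\epsilon,\Lambda)=(\Z,-1,\Z)\); our \(M\) is a coefficient system of degree \(e\) at \(n+e+1\). The inductive step uses the usual comparison of spectral sequences.

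\begin{lemma}\label{l:compare}
Suppose that a morphism of first-quadrant homology spectral sequences, compatible with a map of their abutments, is an isomorphism on \(E^2_{pq}\) for \(p+q\leqslant i+1\). Then the map of abutments is an isomorphism in degree \(i\).
\end{lemma}
\begin{proof}
If a chain map is bijective in degrees \(\leqslant i\) and surjective in degree \(i+1\), then so is the induced map on homology. Grading each page by total degree, we see that this property passes from \(E^2\) to all later pages, and hence to \(E^\infty\). The filtrations of the abutments are finite, so the five lemma applies.
\end{proof}

\subsection{Proof of the main result}\label{ss:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on \(k\), treating all \(M\) at once. Theorem~\ref{thm:sp} covers \(k=1\). Let \(k\geqslant2\), write \(Q=Q(k)\), and consider the extensions
\[0\to Q_g\to\Gamma_{g,1}(k)\to\Gamma_{g,1}(k-1)\to1.\]
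The group \(Q_g\) acts trivially on \(M_g\), and it is free abelian by Proposition~\ref{p:johnson}. Its integral homology is therefore \(\Lambda^*Q_g\) \cite[Section~V.6]{bro}, and universal coefficients give \(H_q(Q_g;M_g)\cong M_g\otimes\Lambda^qQ_g\). This isomorphism is natural in the pair \((Q_g,M_g)\), so it respects conjugation and stabilisation. The Lyndon--Hochschild--Serre spectral sequences thus read
\begin{equation}\label{eq:lhs}
E^2_{pq}=H_p\bigl(\Gamma_{g,1}(k-1);(M\otimes\Lambda^qQ)_g\bigr)\Longrightarrow H_{p+q}(\Gamma_{g,1}(k);M_g),
\end{equation}
and the maps between their second pages are the stabilisation maps for the modules \(M\otimes\Lambda^qQ\).

Antisymmetrisation, \(u_1\wedge\cdots\wedge u_q\mapsto\sum_\sigma\operatorname{sgn}(\sigma)\,u_{\sigma(1)}\otimes\cdots\otimes u_{\sigma(q)}\), and the inclusion of Proposition~\ref{p:johnson} give morphisms
\[\Lambda^qQ\to Q^{\otimes q}\to V^{\otimes q(k+1)}.\]
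Both are injective, since \(Q_g\) and \(V_g\) are free abelian. By Theorem~\ref{thm:sub}, \(\Lambda^qQ\) is flat of degree \(\leqslant q(k+1)\). By Lemma~\ref{l:product}, \(M\otimes\Lambda^qQ\) has finite degree.

The inductive hypothesis now shows that, for large \(g\), stabilisation is an isomorphism on the finitely many terms \(E^2_{pq}\) with \(p+q\leqslant i+1\). Lemma~\ref{l:compare} completes the proof.
\end{proof}

\subsection{Towards an explicit stable range}\label{ss:range}
For Theorem~\ref{thm:range} we need a single threshold \(n\) that works for all the exterior powers of \(Q(k)\). The values of \(\Sigma F\) and \(\Delta F\) at \(g\) involve only \(F_g\) and \(F_{g+1}\). Consequently Lemmas~\ref{l:ext} and~\ref{l:product} hold, with the same proofs, when `eventually' is read throughout as `for all \(g\geqslant n\)' with \(n\) fixed. We now use them in this form.

\begin{lemma}\label{l:exterior}
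Let \(d,q\geqslant0\). If \(F\) is flat of degree \(\leqslant d\) from \(n\), then \(\Lambda^qF\) is flat of degree \(\leqslant qd\) from \(n\).
\end{lemma}
\begin{proof}
For \(g\geqslant n\), the map \(\rho\) takes a basis of \(F_g\) to part of a basis of \(F_{g+1}\). Hence \(\Lambda^qF_g\) is free and injects into \(\Lambda^qF_{g+1}\). If \(d=0\) or \(q=0\), this injection is onto and we are done. Otherwise we use induction on \(d+q\).

Let \(W_j\) be the image of \(\Lambda^{q-j}F\otimes\Lambda^j\Sigma F\) in \(\Lambda^q\Sigma F=\Sigma\Lambda^qF\). Then \(W_0\subseteq\cdots\subseteq W_q\) and \(W_q/W_0=\Delta\Lambda^qF\). The bases above show that the natural morphisms
\[\Lambda^{q-j}F\otimes\Lambda^j\Delta F\to W_j/W_{j-1},\qquad1\leqslant j\leqslant q,\]
are isomorphisms for \(g\geqslant n\). By induction and Lemma~\ref{l:product}, their sources are flat of degree \(\leqslant(q-j)d+j(d-1)\leqslant qd-1\) from \(n\). By Lemma~\ref{l:ext}, \(\Delta\Lambda^qF\) is flat of degree \(\leqslant qd-1\) from \(n\).
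\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
By Theorem~\ref{thm:sub} and Proposition~\ref{p:johnson}, we can choose \(n\) so that \(Q(l)\) is flat of degree \(\leqslant l+1\) from \(n\) for \(2\leqslant l\leqslant k\). Increase \(n\) so that \(M\) also has finite degree from \(n\). Put \(c_1=n+c\) and \(c_l=c_{l-1}+2(l+1)\).

We claim that, for \(1\leqslant l\leqslant k\), every \(e\geqslant0\) and every module \(N\) of degree \(\leqslant e\) from \(n\), stabilisation is an isomorphism on \(H_i(\Gamma_{g,1}(l);N_g)\) whenever
\[g\geqslant2(l+1)i+2e+c_l.\]
For \(l=1\) this follows from Theorem~\ref{thm:sp}. For \(l\geqslant2\), Lemmas~\ref{l:exterior} and~\ref{l:product} show that \(N\otimes\Lambda^qQ(l)\) has degree \(\leqslant e+q(l+1)\) from \(n\). Consider \eqref{eq:lhs} with \(l\) and \(N\) in place of \(k\) and \(M\). By induction on \(l\), stabilisation is an isomorphism on \(E^2_{pq}\) whenever
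\[g\geqslant2lp+2e+2q(l+1)+c_{l-1}.\]
For \(p+q\leqslant i+1\), the right-hand side is at most \(2(l+1)i+2e+c_l\), so Lemma~\ref{l:compare} proves the claim. The theorem is the case \(l=k\), \(N=M\).
\end{proof}

\end{document}
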